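# Gauge-Theory Couplings of the Leading Regge Trajectory at All Multiplicities in Open Superstring Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the open-superstring disk amplitude of $n-1$ gluons and one state of spin $N+1$ at mass level $N$, for every $n$, every $N\geq1$ and arbitrary polarizations. All levels are governed by one Yang–Mills quantity, the tree-level matrix element of a null Wilson line directed along the massive polarization. We reduce the amplitude to the $(n-3)!$ disk integrals of the massless sector and give the coefficients, the QFT building blocks, by a finite product of explicit operators. At $N=1$ this proves the spin-2 Berends–Giele formula proposed by Guillen, Johansson, Jusinskas and Schlotterer. In four dimensions, the integrand for $d$ negative-helicity gluons is a sum of products of $d$ determinants. Huang's Parke–Taylor-like formula is the case $N=d=1$.

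## 1 Introduction

String theory began as a model of resonances on linear Regge trajectories, yet its amplitudes are best understood for massless external states. Mafra, Schlotterer and Stieberger [1] expressed every massless $n$-point disk amplitude through $(n-3)!$ scalar integrals multiplied by super-Yang–Mills trees. Guillen, Johansson, Jusinskas and Schlotterer [2] extended this decomposition to one external state at the first mass level. They obtained the coefficients, or QFT building blocks, from a Lagrangian whose completeness they argued from the tensionless limit and checked through five points. They left higher levels open.

Huang [3] evaluated these building blocks in four dimensions for the spin-2 state and a single negative-helicity gluon. His all-multiplicity formula resembles the Parke–Taylor amplitude and extends the four-point result of [4]. He posed higher mass levels and further negative helicities as the next problems.

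Above the first level, Wick's theorem still produces an integrand, but the simplified amplitudes known to us have low multiplicity. The leading trajectory was treated at three and four points in [5], the second level in [6], and further three-point couplings recently in [7, 8]. Factorization of massless amplitudes on massive poles has been studied in [6, 9–11].

Our method combines factorization with two known properties of a large BCFW shift. On the worldsheet, the shift selects the vertex operator of the leading trajectory [12, 13]. In Yang–Mills theory, it turns the shifted pair into a hard line in a soft background [14]. Applying both to the formula of [1] gives the amplitude at every level and multiplicity. We then find the QFT building blocks at every level, and extend the formula of [3] to all spins and gluon helicities. The results are stated in section 2.5.

## 2 Notation and convention

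We set $2\alpha'=1$, use the mostly-plus metric, and write $m=n-1\geq2$ for the number of gluons. The massive leg has $k_n^2=-2N$ and polarization $\zeta^{\mu_0}\cdots\zeta^{\mu_N}$, where $\zeta^2=\zeta\cdot k_n=0$. Such tensors span all symmetric, transverse, traceless polarizations. For a word or set $P$ of gluon labels, let

$$
k_P=\sum_{i\in P}k_i,\qquad s_P=\tfrac12k_P^2,\qquad p_P=\zeta\cdot k_P .\tag{2.1}
$$

Thus $s_{1\ldots m}=-N$ and $p_{1\ldots m}=0$. The kinematics are otherwise generic.

### 2.1 Spinor helicity in 4 dimensions

We normalize bispinors by $(|u\rangle[v|)\cdot(|u'\rangle[v'|)=\langle uu'\rangle[vv']$ and take

$$
k_i=|i\rangle[i|,\qquad \epsilon_i^+=\frac{|r\rangle[i|}{\langle ri\rangle},\qquad \epsilon_i^-=\frac{|i\rangle[r|}{[ir]} .\tag{2.2}
$$

For the massive leg,

$$
k_n=|a\rangle[a|+|b\rangle[b|,\qquad \zeta=|b\rangle[a|,\qquad \langle ba\rangle[ab]=N,\tag{2.3}
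$$

so that

$$
p_i=\langle bi\rangle[ai],\qquad \sum_{i=1}^m|i\rangle[ai]=-|b\rangle[ab].\tag{2.4}
$$

This $\zeta$ describes the lowest spin component. The others follow from $|b\rangle\to|b\rangle+w|a\rangle$, $[a|\to[a|-w[b|$. The coefficient of $w^j$ is $\binom{2N+2}{j}^{1/2}$ times the amplitude with spin component $j-N-1$.

### 2.2 Berends–Giele currents and the Wilson line

In any dimension, the Berends–Giele currents [15] obey

$$
\begin{aligned}
s_P\,\epsilon_P={}&\sum_{P=QR}\Big[(k_R\cdot\epsilon_Q)\epsilon_R-(k_Q\cdot\epsilon_R)\epsilon_Q+\tfrac12(k_Q-k_R)(\epsilon_Q\cdot\epsilon_R)\Big]\\
&+\sum_{P=QRS}\Big[(\epsilon_Q\cdot\epsilon_S)\epsilon_R-\tfrac12(\epsilon_Q\cdot\epsilon_R)\epsilon_S-\tfrac12(\epsilon_R\cdot\epsilon_S)\epsilon_Q\Big],
\end{aligned}\tag{2.5}
$$

where $P$ is cut into consecutive nonempty words. Contracting the right side with the polarization of a last on-shell gluon gives $A_{\rm YM}$. The field strengths are

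$$
f_P^{\mu\nu}=k_P^\mu\epsilon_P^\nu-k_P^\nu\epsilon_P^\mu-\sum_{P=QR}(\epsilon_Q^\mu\epsilon_R^\nu-\epsilon_Q^\nu\epsilon_R^\mu).\tag{2.6}
$$

For an ordering $P$ of all $m$ gluons, define

$$
W_P=\sum_{r\geq1}(-1)^{r-1}\sum_{P=P_1\cdots P_r}\frac{(\zeta\cdot\epsilon_{P_1})\cdots(\zeta\cdot\epsilon_{P_r})}{p_{P_1}\,p_{P_1P_2}\cdots p_{P_1\cdots P_{r-1}}}.\tag{2.7}
$$

Equivalently, with $u_\emptyset=1$ and $Q$ now allowed to be empty,

$$
p_S\,u_S=-\sum_{S=QR}u_Q\,\zeta\cdot\epsilon_R\quad(0<|S|<m),\qquad W_P=\sum_{P=QR}u_Q\,\zeta\cdot\epsilon_R .\tag{2.8}
$$

This is the matrix element of a straight infinite Wilson line along $\zeta$. In high-energy QCD it is known as the amplitude with one reggeized gluon [16, 17].

### 2.3 Lie polynomials and disk integrals

We use the language of Lie polynomials reviewed in [18]. Attach a noncommuting symbol $T_i$ to each gluon and write $T_P$ for the product along a word $P$. Words with a repeated letter are set to zero. The coefficient of $T_P$ in $L$ is $L_P$. For $B=b_1\cdots b_r$, let

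$$
X\triangleleft B=[\ldots[X,T_{b_1}],\ldots,T_{b_r}],\qquad \ell(iB)=T_i\triangleleft B .
$$

A Lie polynomial $L$ on a fixed set of letters containing $i$ has the expansion

$$
L=\sum_\sigma L_{i\sigma}\,\ell(i\sigma),\tag{2.9}
$$

where $\sigma$ orders the other letters. The Jacobi identity gives

$$
[X,Y]\triangleleft B=\sum_{C,D}[X\triangleleft C,\,Y\triangleleft D],\tag{2.10}
$$

summed over complementary subwords $C,D$ of $B$. Subwords need not be consecutive. We use the same symbol for a Lie polynomial and its set of letters, as in $p_X$. Appendix A shows that $W=\sum_PW_PT_P$ is a Lie polynomial.

With $z_{ij}=z_i-z_j$, define a linear map to functions of the punctures by

$$
\nu(T_i)=1,\qquad \nu([X,Y])=\chi_{X,Y}\,\nu(X)\nu(Y),\qquad \chi_{X,Y}=\sum_{i\in X,\,j\in Y}\frac{s_{ij}}{z_{ji}} .\tag{2.11}
$$

It is well defined because $\chi$ is antisymmetric and $\chi_{X,Y}(\chi_{X,V}+\chi_{Y,V})+\text{cyclic}=0$. In particular,

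$$
\nu(\ell(12\ldots r))=\prod_{j=2}^r\sum_{i<j}\frac{s_{ij}}{z_{ji}}.
$$

Fixing $z_1=0$ and $z_m=1$, the disk integrals of [1, 2] are

$$
F^\rho=\int d\mu\;\nu(\ell(1\rho)),\qquad \int d\mu=\int_{0<z_2<\cdots<z_{m-1}<1}\prod_{i=2}^{m-1}dz_i\prod_{i<j\leq m}|z_{ij}|^{s_{ij}},\tag{2.12}
$$

where $\rho$ orders $2,\ldots,m-1$. Integrals are defined by continuation from large $\operatorname{Re}s_{ij}$, $(i,j)\neq(1,m)$, so total derivatives drop out. This is compatible with the mass shell because $s_{1m}$ does not enter $d\mu$.

The Lie polynomials on all $m$ letters form a space of dimension $(m-1)!$. By (2.9) and (2.10), it is spanned by the brackets $[\ell(1A),\ell(mB)]$. There are $(m-1)!$ of these, so they form a basis. We can therefore define two linear operators:

$$
\Lambda[X,Y]=p_X[X,Y]\qquad(1\in X,\ m\in Y),\tag{2.13}
$$

$$
\Omega\,\ell(1\sigma)=\sum_{Q}\Big(\sum_{i\prec j}s_{ij}\Big)\,[\ell(1\sigma\setminus Q),\ell(Q)].\tag{2.14}
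$$

Here $Q$ runs over the subwords of $\sigma$ that contain $m$, the letter $j$ is the first letter of $Q$, and $i\prec j$ means that $i$ precedes $j$ in $1\sigma$.

### 2.4 Type-I superstring amplitudes

The NS oscillators obey $[\alpha^\mu_l,\alpha^\nu_{-l}]=l\eta^{\mu\nu}$ and $\{\psi^\mu_r,\psi^\nu_{-r}\}=\eta^{\mu\nu}$. We use

$$
U_i=-(\epsilon_i\cdot i\partial X+k_i\cdot\psi\,\epsilon_i\cdot\psi)e^{ik_i\cdot X},\qquad |\epsilon_1\rangle=\epsilon_1\cdot\psi_{-1/2}|k_1\rangle,\tag{2.15}
$$

with the sign chosen to match (2.5). The massive vertex operator is proportional to $(\zeta\cdot i\partial X)^N\zeta\cdot\psi\,e^{-\phi}e^{ik_n\cdot X}$ [5]. Placing it at infinity and dropping coupling constants, the color-ordered amplitude is

$$
\mathcal M_N=\frac1{N!}\int d\mu\;\langle k_{1\ldots m}|(\zeta\cdot\alpha_1)^N\zeta\cdot\psi_{1/2}\;U_m(z_m)\cdots U_2(z_2)|\epsilon_1\rangle .\tag{2.16}
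$$

For unit-norm $\zeta$, the normalized state has amplitude $\sqrt{N!}\,\mathcal M_N$.

Our main input is the result of [1]. For $m+2$ massless states $1,\ldots,m,x,y$, it reads

$$
\mathcal M(1,\ldots,m,x,y)=\sum_{\sigma\in S_{m-1}}A_{\rm YM}(1\sigma xy)\int\limits_{0<z_2<\cdots<z_m<1}\prod_{i=2}^m dz_i\,(1-z_i)^{k_i\cdot k_x}\prod_{i<j\leq m}|z_{ij}|^{s_{ij}}\;\nu(\ell(1\sigma)).\tag{2.17}
$$

### 2.5 The central results

For all $N\geq1$, all $m\geq2$ and arbitrary polarizations in up to ten dimensions,

$$
\boxed{\;\mathcal M_N=\int d\mu\;\frac{Z^N}{N!}\,\nu(W),\qquad Z=\sum_{i=1}^mp_iz_i\;}\tag{2.18}
$$

where $\nu(W)=\sum_\sigma W_{1\sigma}\,\nu(\ell(1\sigma))$. In terms of the massless integrals,

$$
\mathcal M_N=\sum_{\rho\in S_{n-3}}F^\rho\,\mathcal A_N(1,\rho,m|\underline n),\tag{2.19}
$$

with the rational building blocks

$$
\boxed{\;\mathcal A_N(1,\rho,m|\underline n)=\Big(\Lambda\frac1{\Omega+N-1}\,\Lambda\cdots\Lambda\frac1{\Omega+1}\,\Lambda W\Big)_{1\rho m}\;}\tag{2.20}
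$$

There are $N$ factors of $\Lambda$, so $\mathcal A_1=(\Lambda W)_{1\rho m}$. Appendix B shows that $\Omega$ is triangular, with diagonal entries $s_P$ for sets $P$ containing $1$ and $m$. The inverses therefore exist, and their poles lie at the lower mass levels.

In four dimensions, $\mathcal M_N$ vanishes if all gluons have positive helicity. If only gluon $j$ has negative helicity, then

$$
\boxed{\;\mathcal M_N=\frac{\langle jb\rangle^4}{\langle ab\rangle\prod_{i=1}^m\langle ib\rangle^2}\int d\mu\;\frac{Z^N}{N!}\,{\det}'\Delta\;}\tag{2.21}
$$

Here $\Delta_{ik}=[ik]\langle ib\rangle\langle kb\rangle/z_{ik}$ for $i\neq k$, and each row of $\Delta$ sums to zero. The prime removes any one row and the same column. Section 6 gives all other helicity configurations.

## 3 Result at three and four points

We first evaluate (2.18) in two cases that can be checked independently. For $m=2$ it gives

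$$
\mathcal M_N=\frac{p_2^N}{N!}\Big[p_1\,\epsilon_1\cdot\epsilon_2+(k_2\cdot\epsilon_1)(\zeta\cdot\epsilon_2)-(k_1\cdot\epsilon_2)(\zeta\cdot\epsilon_1)+\frac{N}{p_1}(\zeta\cdot\epsilon_1)(\zeta\cdot\epsilon_2)\Big].\tag{3.1}
$$

This is the coupling of [5], up to normalization.

For $m=3$, choose the gauge $\zeta\cdot\epsilon_i=0$ and define

$$
c_{12}=p_3\big[(k_2\cdot\epsilon_1)(\epsilon_2\cdot\epsilon_3)-(k_1\cdot\epsilon_2)(\epsilon_1\cdot\epsilon_3)\big]+(\epsilon_1\cdot\epsilon_2)\,(p_1k_2-p_2k_1)\cdot\epsilon_3 .
$$

Its cyclic images satisfy $c_{12}+c_{23}+c_{31}=0$. The recursion (2.5) gives

$$
NW_{123}=\frac{c_{12}}{s_{12}}-\frac{c_{23}}{s_{23}},\qquad NW_{132}=\frac{c_{23}}{s_{23}}-\frac{c_{31}}{s_{13}} .
$$

Using $s_{123}=-N$, we find

$$
\nu(W)=-\frac{c_{12}}{z_{21}z_{32}}+\frac{c_{31}}{z_{31}z_{23}}=\frac{c_{23}}{1-z_2}-\frac{c_{12}}{z_2}.\tag{3.2}
$$

Direct Wick contraction in (2.16) gives $Z^N/N!$ times

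$$
p_3\frac{\epsilon_1\cdot\epsilon_3}{z_{31}}\Big(\frac{\epsilon_2\cdot k_1}{z_{21}}+\frac{\epsilon_2\cdot k_3}{z_{23}}\Big)+p_3\frac{(\epsilon_3\cdot k_2)(\epsilon_1\cdot\epsilon_2)-(\epsilon_2\cdot\epsilon_3)(\epsilon_1\cdot k_2)}{z_{32}z_{21}}+(2\leftrightarrow3).
$$

This equals (3.2), since $\frac1{z_{21}z_{31}}=\frac1{z_{21}z_{32}}+\frac1{z_{31}z_{23}}$.

Writing $Z=p_3(1-z_2)-p_1z_2$ and integrating, we obtain

$$
\mathcal A_N(1,2,3|\underline4)=\sum_{j=0}^N\frac{(-p_1)^jp_3^{N-j}(s_{12})_j(s_{23})_{N-j}}{j!\,(N-j)!}\;\frac{c_{23}(s_{12}+j)-c_{12}(s_{23}+N-j)}{s_{12}s_{23}\,(1+s_{12}+s_{23})_N},\tag{3.3}
$$

where $(x)_j=\Gamma(x+j)/\Gamma(x)$.

## 4 The n-pt amplitude

We now prove (2.18). Choose $v$ orthogonal to $k_n$ and $\zeta$ with $v^2=-k_n^2$. Then $a,b=\frac12(k_n\pm v)$ are null and orthogonal to $\zeta$. Choose also a ten-dimensional unit vector $\xi$ orthogonal to $a$, $b$ and $\zeta$. Introduce two auxiliary gluons with

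$$
k_x=a+t\zeta,\qquad k_y=b-t\zeta,\qquad \epsilon_x=\epsilon_y=\xi .\tag{4.1}
$$

They are on shell for every $t$. Let $R(t)$ be the residue of $\mathcal M(1,\ldots,m,x,y)$ at $s_{1\ldots m}=-N$. We compute its leading term at large $t$ in two ways.

### 4.1 The residue from vertex operators

The massless amplitude is

$$
\int_{0<z_2<\cdots<z_m<1}\prod_{i=2}^m dz_i\;\langle-k_y|\,\xi\cdot\psi_{1/2}\,U_x(1)\,U_m(z_m)\cdots U_2(z_2)|\epsilon_1\rangle .
$$

Rescale $z_i\to\lambda z_i$, with the new $z_m$ equal to one. Each $U_i$ has conformal weight one and $L_0|\epsilon_1\rangle=\frac12|\epsilon_1\rangle$. The integral over $\lambda$ thus inserts

$$
\int_0^1d\lambda\,\lambda^{L_0-3/2}=\frac1{L_0-\frac12}
$$

to the right of $U_x(1)$. Since $L_0$ is $s_{1\ldots m}$ plus the oscillator level, the residue selects level $N+\frac12$.

Let $\psi^+=\sum_{r>0}\psi_r$ and $\alpha^+=\sum_{l>0}\alpha_l$. The bra to the left of the propagator is

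$$
\langle k_{1\ldots m}|\Big[k_x\cdot\psi^+-\big(\xi\cdot\alpha^++k_x\cdot\psi^+\,\xi\cdot\psi^+\big)\xi\cdot\psi_{1/2}\Big]\exp\Big(-\sum_{l>0}\frac{k_x\cdot\alpha_l}{l}\Big).
$$

At level $N+\frac12$, its degree in $k_x$ is $N+1$. The only term of that degree is $k_x\cdot\psi_{1/2}(-k_x\cdot\alpha_1)^N/N!$. Comparing with (2.16),

$$
R(t)=(-1)^Nt^{N+1}\mathcal M_N+O(t^N).\tag{4.2}
$$

### 4.2 The residue from Yang–Mills amplitudes

After the same rescaling, the integral in (2.17) becomes

$$
\int d\mu\;\nu(\ell(1\sigma))\int_0^1d\lambda\,\lambda^{s_{1\ldots m}-1}\prod_{i=2}^m(1-\lambda z_i)^{k_i\cdot a+tp_i}.
$$

The residue picks the coefficient of $\lambda^N$ in the product. This coefficient is $(-tZ)^N/N!+O(t^{N-1})$.

For the Yang–Mills factor, use $A_{\rm YM}(Pxy)=A_{\rm YM}(yPx)$ and apply (2.5) to the words $yS$. If all shorter currents $\epsilon_{yQ}$ are bounded at large $t$, the right side of (2.5) is

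$$
t\sum_{S=QR}\Big[(\zeta\cdot\epsilon_R)\,\epsilon_{yQ}-\tfrac12\zeta\,(\epsilon_{yQ}\cdot\epsilon_R)\Big]+O(1),\tag{4.3}
$$

where $Q$ may be empty. For $0<|S|<m$ we have $s_{yS}=-tp_S+O(1)$. By induction, all these currents have finite limits.

Contracting (4.3) with $\xi$ removes its second term. Hence $\lim\xi\cdot\epsilon_{yS}$ obeys the recursion (2.8) and equals $u_S$. At $S=P$, the same contraction is the amplitude:

$$
A_{\rm YM}(Pxy)=t\,W_P+O(1).\tag{4.4}
$$

It follows that

$$
R(t)=(-1)^Nt^{N+1}\int d\mu\,\frac{Z^N}{N!}\sum_\sigma W_{1\sigma}\,\nu(\ell(1\sigma))+O(t^N).
$$

Together with (4.2), this proves (2.18).

### 4.3 Gluinos and superpartners

Formula (2.17) also holds when some of the legs $1,\ldots,m$ are gluinos [1]. Section 4.1 is unchanged, since it uses only the conformal weights of these legs and the fact that they combine into an NS state.

In the supersymmetric recursion [2], a fermion current containing $y$ is bounded by the same induction, because its propagator $\gamma\cdot k/k^2$ is bounded. Fermions therefore add only $O(1)$ terms to (4.3). Thus (2.18) holds with the super-Yang–Mills currents in (2.7), and so does the reduction of section 5.1.

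For supersymmetry variations $\delta_i$ of the leading state $\Phi$, the Ward identity gives

$$
\mathcal M(1\ldots m\,|\,\delta_1\cdots\delta_r\Phi)=(-1)^r\,\mathcal M\big(\delta_r\cdots\delta_1(1\ldots m)\,|\,\Phi\big).\tag{4.5}
$$

On the right, the variations act only on massless polarizations, and hence only on $W$. This determines the amplitudes of the entire supermultiplet containing $\Phi$. In ten dimensions, this multiplet is the whole mass level for $N=1$ and $N=2$ [19, 7].

## 5 The QFT building block

### 5.1 Reduction at arbitrary mass level

For $1\in X$ and $m\in Y$, define $\hat\nu([X,Y])=\nu(X)\nu(Y)$ and extend linearly. We first show that

$$
z_{m1}\,\nu(L)=\hat\nu(\Omega L).\tag{5.1}
$$

Expanding $\nu(\ell(1\sigma))$ gives a sum over trees. In each tree, every letter $j\neq1$ is joined to one earlier letter $i$, with weight $s_{ij}/z_{ji}$. Write $z_{m1}$ as the sum of the $z_{ji}$ along the path from $1$ to $m$. Each term cancels the denominator of one edge and leaves $s_{ij}$.

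Deleting that edge leaves two trees of the same kind. One lives on a subword $Q\ni m$ beginning with $j$, and the other on its complement. Conversely, every such pair of trees occurs exactly once for each $i\prec j$. Summing them gives (2.14), which proves (5.1).

Now define

$$
G_r(L)=\int d\mu\;\frac{Z^r}{r!}\,\hat\nu(L).
$$

By (2.18) and (5.1), $\mathcal M_N=G_N(\Omega W)$.

Take $L=[X,Y]$ with $1\in X$ and $m\in Y$, and move $z_m$ from $1$ to $u$. The differentials scale as $u^{m-2}$, the function $\hat\nu(L)$ as $u^{2-m}$, and the Koba–Nielsen factor as $u^{-N}$. The integral therefore becomes $u^{r-N}G_r(L)$.

Differentiate at $u=1$. Up to total derivatives, $\partial_m$ may be replaced by $\sum_{j\in Y}\partial_j$. This operator annihilates $\nu(X)\nu(Y)$, sends $Z$ to $p_Y=-p_X$, and multiplies the Koba–Nielsen factor by $\chi_{X,Y}$. Using (2.11) and (5.1), we get

$$
(r-N)\,G_r(L)=G_r(\Omega L)-G_{r-1}(\Lambda L).
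$$

By linearity, for every $L$ and $r\geq1$,

$$
G_r\big((\Omega+N-r)L\big)=G_{r-1}(\Lambda L).\tag{5.2}
$$

Applying this for $r=N,N-1,\ldots,1$ gives

$$
\mathcal M_N=G_0\Big(\Lambda\frac1{\Omega+N-1}\cdots\Lambda\frac1{\Omega+1}\Lambda W\Big).\tag{5.3}
$$

It remains to evaluate $G_0$ on the basis $\ell(1\sigma)$. If $\sigma=\rho m$, the value is $F^\rho$ by definition. If $\sigma$ ends in $j\neq m$, then $\ell(1\sigma)$ is a sum of terms $[[X,Y],T_j]$ with $1\in X$ and $m\in Y$. For these,

$$
\hat\nu\big([[X,Y],T_j]\big)=\nu(X)\nu(Y)\sum_{i\neq j}\frac{s_{ij}}{z_{ji}} .
$$

Multiplied by the Koba–Nielsen factor, this is a total derivative in $z_j$. Hence $G_0(L)=\sum_\rho F^\rho L_{1\rho m}$, which proves (2.19) and (2.20).

The recursion (5.2) is of the type obeyed by series solutions of Knizhnik–Zamolodchikov equations and their dynamical counterparts [20].

### 5.2 The first mass level

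Fix $P=1\rho m$, and let $\operatorname{tr}_P(M)$ be the sum of the coefficients in $M$ of the cyclic rotations of $P$. This functional is cyclic. For Lie polynomials on any two complementary nonempty sets, we claim that

$$
(\Lambda[X,Y])_P=p_X\operatorname{tr}_P(XY).\tag{5.4}
$$

Both sides are antisymmetric in $X,Y$, so we may assume $1\in X$.

If $m\in Y$, the only rotation of $P$ that can list all letters of $X$ first is $P$ itself. Also $(YX)_P=0$. So (5.4) follows from (2.13).

If $m\in X$, it suffices to take $X=[X',X'']$ with $1\in X'$ and $m\in X''$. Then $[X,Y]=[[X',Y],X'']+[X',[X'',Y]]$. By the first case, the left side of (5.4) is

$$
(p_{X'}+p_Y)\operatorname{tr}_P([X',Y]X'')+p_{X'}\operatorname{tr}_P(X'[X'',Y])=-p_Y\operatorname{tr}_P(XY).
$$

This proves the claim, since $p_X=-p_Y$.

Appendix A constructs a gauge transform $\mathbb B$ of the gluon field $\mathbb A=\sum_Q\epsilon_QT_Q$ for which

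$$
W=\frac1{2N}\sum_{X,Y}p_Y\,[\mathbb B_{X\mu},\mathbb B_Y^\mu].\tag{5.5}
$$

The sum runs over ordered pairs of complementary nonempty sets, and $\mathbb B_X$ is the part of $\mathbb B$ with letters $X$. Equations (5.4) and (5.5) give

$$
\mathcal A_1=\tfrac12\sum_{X,Y}p_Xp_Y\operatorname{tr}_P(\mathbb B_{X\mu}\mathbb B^\mu_Y).
$$

In this gauge $\zeta_\mu\mathbb F_X^{\mu\nu}=p_X\mathbb B_X^\nu$ for proper subsets $X$. Thus $\mathcal A_1=\frac12\zeta_\mu\zeta_\nu\operatorname{tr}_P(\mathbb F^{\mu\kappa}\mathbb F^\nu{}_\kappa)$. This expression is gauge invariant, so we may evaluate it with (2.6):

$$
\mathcal A_1(P|\underline n)=-\tfrac12\zeta_\mu\zeta_\nu\Big(\sum_{P=QR}f_Q^\mu{}_\kappa\,f_R^{\kappa\nu}+\mathrm{cyc}_P\Big).\tag{5.6}
$$

Up to an $n$-independent normalization, this is the spin-2 building block proposed in [2] and used in [3]. The derivation needs no assumption about the twisted-string Lagrangian.

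## 6 Amplitudes compactified to 4-D

Let all momenta and polarizations be four-dimensional. The correlator (2.16) then contains no internal worldsheet fields, so it does not depend on the compactification.

### 6.1 All spins and all helicities

An *MHV diagram* $\Gamma$ is an unordered rooted tree with leaves $1,\ldots,m$ and root leg $n$, in which each vertex has at least two daughters. It carries the following data.

- An edge is labeled by the set $X$ of leaves below it. Its spinor $|X\rangle$ is $|i\rangle$ for a leaf and $\sum_{i\in X}|i\rangle[ai]$ for an internal edge. The root leg has spinor $|b\rangle$.
- Leaves have their gluon helicities, the root leg is negative, and the two ends of an internal edge have opposite helicities.
- Each vertex $v$ has exactly two negative legs, with spinors $|v_1\rangle$ and $|v_2\rangle$.

With $d$ negative-helicity gluons, counting negative legs shows that $\Gamma$ has $d$ vertices.

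Put $T_i$ on leaf $i$. At a vertex with outgoing spinor $|\lambda\rangle$, combine the incoming polynomials $L_1,\ldots,L_r$, on the sets $X_1,\ldots,X_r$, into

$$
V=\sum_{\tau\in S_r}\frac{L_{\tau_1}\cdots L_{\tau_r}}{\langle\lambda X_{\tau_1}\rangle\langle X_{\tau_1}X_{\tau_2}\rangle\cdots\langle X_{\tau_r}\lambda\rangle}
=\sum_{\sigma\in S_{r-1}}\frac{[\ldots[L_1,L_{\sigma_2}],\ldots,L_{\sigma_r}]}{\langle\lambda X_1\rangle\langle X_1X_{\sigma_2}\rangle\cdots\langle X_{\sigma_r}\lambda\rangle}.\tag{6.1}
$$

The second equality is the Kleiss–Kuijf relation for Parke–Taylor factors [21]. Let $V_\Gamma$ be the polynomial obtained at the root. Appendix C proves

$$
W=\frac1{\langle ba\rangle}\sum_\Gamma V_\Gamma\prod_{X\ \rm internal}\frac{-1}{s_X}\prod_v\langle v_1v_2\rangle^4 .\tag{6.2}
$$

Apply $\nu$ to the second form of (6.1). This gives $\prod_i\nu(L_i)$ times a sum over trees on $1,\ldots,r$ rooted at $1$. The edge from a parent $i$ to a child $k$ has weight $\chi_{X_i,X_k}$. Each tree is multiplied by the Parke–Taylor factors of all orderings that list parents before children.

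If $k$ is a leaf, the sum over its positions after $i$ telescopes by the Schouten identity to the factor

$$
\frac{\langle X_i\lambda\rangle}{\langle X_iX_k\rangle\langle X_k\lambda\rangle}=\frac{\langle X_i\lambda\rangle\langle X_k\lambda\rangle}{\langle X_iX_k\rangle}\,\frac1{\langle X_k\lambda\rangle^2}.
$$

After all leaves have been removed in turn, the factor $-1/\langle X_1\lambda\rangle^2$ remains. The matrix-tree theorem then gives $\nu(V)=H\prod_i\nu(L_i)$, where

$$
H(X_1,\ldots,X_r|\lambda)=-\frac{{\det}'\Delta}{\prod_i\langle X_i\lambda\rangle^2},\qquad
\Delta_{ik}=-\chi_{X_i,X_k}\frac{\langle X_i\lambda\rangle\langle X_k\lambda\rangle}{\langle X_iX_k\rangle}\quad(i\neq k),\tag{6.3}
$$

and the rows of $\Delta$ sum to zero. Such tree sums and Hodges-type determinants were found for massless MHV disk amplitudes in [22].

For every spin and every helicity configuration, (2.18) becomes

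$$
\boxed{\;\mathcal M_N=\frac1{\langle ba\rangle}\sum_\Gamma\ \prod_{X\ \rm internal}\frac{-1}{s_X}\int d\mu\;\frac{Z^N}{N!}\prod_v\langle v_1v_2\rangle^4H_v\;}\tag{6.4}
$$

For $d=0$ there is no diagram. For $d=1$ there is one, and it gives (2.21). For two negative gluons $i,j$,

$$
\mathcal M_N=\frac1{\langle ab\rangle}\sum_{2\leq|X|\leq m-1}\frac{\mathcal N_X}{s_X}\int d\mu\;\frac{Z^N}{N!}\,H\big(\{k\}_{k\in X}\,|\,X\big)\,H\big(X,\{k\}_{k\notin X}\,|\,b\big),\tag{6.5}
$$

where

$$
\mathcal N_X=\begin{cases}\langle ij\rangle^4\langle Xb\rangle^4,& i,j\in X,\\ \langle iX\rangle^4\langle jb\rangle^4,& i\in X,\ j\notin X,\\ \langle jX\rangle^4\langle ib\rangle^4,& j\in X,\ i\notin X,\\ 0,& i,j\notin X.\end{cases}
$$

### 6.2 The spin-2 building block

At $N=1$, apply (5.4) to the root vertex (6.1), and group the terms by their last entry $L_l$. By [21], each group is a multiple of the same cyclic sum

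$$
\sum_{\tau\in S_r/\mathbb Z_r}\frac{\operatorname{tr}_P(L_{\tau_1}\cdots L_{\tau_r})}{\langle X_{\tau_1}X_{\tau_2}\rangle\cdots\langle X_{\tau_r}X_{\tau_1}\rangle}.
$$

Including the prefactor in (6.2) and using (2.4), the multiples add up to

$$
\frac1{\langle ba\rangle}\sum_{l\neq1}\frac{-p_{X_l}\langle X_lX_1\rangle}{\langle bX_1\rangle\langle X_lb\rangle}=-\frac{[ab]}{\langle ba\rangle}=-[ab]^2.
$$

Thus $\mathcal A_1$ is a sum over cyclically ordered MHV diagrams with the root vertex

$$
-[ab]^2\frac{\langle Jb\rangle^4}{\langle X_1X_2\rangle\cdots\langle X_rX_1\rangle},\tag{6.6}
$$

where $J$ is the negative daughter. By (5.6), $\mathcal A_1$ is a stress-tensor form factor, and rules of this type are known for form factors [23].

For $d=1$, (6.6) is the formula of [3], up to normalization. For $d=2$ we obtain

$$
\mathcal A_1=\frac{[ab]^2}{\langle12\rangle\cdots\langle m1\rangle}\sum_{X=(u,\ldots,v)}\frac{\mathcal N_X\,\langle u{-}1,u\rangle\langle v,v{+}1\rangle}{s_X\,\langle u{-}1,X\rangle\langle Xu\rangle\langle vX\rangle\langle X,v{+}1\rangle},\tag{6.7}
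$$

summed over cyclic intervals of lengths $2,\ldots,m-1$. For the helicities $(1^-,2^-,3^+)$, the three terms add up to $\langle ab\rangle^2[3a]^4/([12][23][31])$. This is the parity conjugate of (6.6), as required.

## 7 Conclusion

We have expressed the disk amplitude of any leading Regge state and any number of gluons through one Yang–Mills Wilson line, and found its QFT building blocks in the massless basis of integrals. In four dimensions this solves both extensions of [3] considered here: higher mass levels, along the leading trajectory, and additional negative helicities. Supersymmetry extends the result to the leading supermultiplet at each level.

The other supermultiplets, which first occur at $N=3$, are not covered, and neither are amplitudes with two massive legs. Natural starting points would be the subleading powers of $t$ in $R(t)$ and a second shifted pair, respectively.

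## A Gauge transformation along the Wilson line

Let $\partial^\mu T_Q=k_Q^\mu T_Q$ and $\mathbb F^{\mu\nu}=\partial^\mu\mathbb A^\nu-\partial^\nu\mathbb A^\mu-[\mathbb A^\mu,\mathbb A^\nu]$. The recursion (2.5) solves

$$
\partial_\mu\mathbb F^{\mu\nu}=[\mathbb A_\mu,\mathbb F^{\mu\nu}]
$$

in Lorenz gauge. It involves only commutators, so $\mathbb A$ is Lie-valued.

A gauge transformation gives $\mathbb B=u\mathbb Au^{-1}+(\partial u)u^{-1}$. Take $u=e^\omega$, with $\omega$ a Lie polynomial of word length $r$. This leaves shorter words unchanged and shifts the coefficient of a word $Q$ of length $r$ by $k_Q\omega_Q$. Since $p_Q\neq0$ for $r<m$, successive transformations of this kind remove the $\zeta$-component at lengths $1,\ldots,m-1$. The resulting field $\mathbb B$ is Lie-valued.

Let $u$ be the product of these transformations. Since $\zeta\cdot\mathbb B$ contains only words of length $m$,

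$$
\zeta\cdot\mathbb B=(\zeta\cdot\mathbb B)\,u=u\,\zeta\cdot\mathbb A+\zeta\cdot\partial u .
$$

Below length $m$, this is the first equation of (2.8). At length $m$ the derivative vanishes, and we get $\zeta\cdot\mathbb B=W$. Hence $W$ is a Lie polynomial. This part of the argument applies equally to the super-Yang–Mills currents.

The transformed field strength satisfies $\mathbb F^{\mu\nu}\zeta_\nu=\partial^\mu W-\zeta\cdot\partial\,\mathbb B^\mu$. At length $m$, the $\zeta$-component of the field equation is therefore

$$
k_n^2\,W=-[\mathbb B_\mu,\zeta\cdot\partial\,\mathbb B^\mu].
$$

With $k_n^2=-2N$, this is (5.5).

## B Triangularity of Ω

Apply (2.14) to $\ell(1AmB)$ and fix the first letter $j$ of $Q$. If $j=m$, the brackets sum to $\ell(1AmB)$ by (2.10). Otherwise write $A=A'jA''$. The brackets then sum to

$$
\sum_{C,D}\big[\ell(1A'C),[\ell(jD),T_m]\big]\triangleleft B=\ell(1AmB)-\sum_{C,D}\big[\ell(1A'Cm),\ell(jD)\big]\triangleleft B,
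$$

where $C,D$ are complementary subwords of $A''$. The last sum contains only basis elements in which fewer letters precede $m$.

Thus $\Omega$ is triangular when the basis is ordered by the position of $m$. Its diagonal entry is

$$
\sum_{j\in Am}\sum_{i\prec j}s_{ij}=s_{1Am}.
$$

For $1\leq r\leq N-1$, the entry $s_{1Am}+r$ is generically nonzero if $B\neq\emptyset$. If $B=\emptyset$, it equals $r-N\neq0$. So $\Omega+r$ is invertible.

## C MHV diagrams for the Wilson line

The MHV form of $W$ and its connection with MHV vertices are known from [24]. Here we derive (6.2) in our normalization.

Take $\xi$ along an internal direction, so that $x$ and $y$ are scalars of $\mathcal N=4$ super-Yang–Mills theory. Every tree amplitude of that theory is the sum of its planar MHV vertex diagrams, for any generic reference spinor $[\eta|$ [25]. An internal line with momentum $\sum_{i\in X}|i\rangle[i|$ carries the spinor $|X\rangle_\eta=\sum_{i\in X}|i\rangle[\eta i]$.

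In our conventions, the gluon vertex has numerator $\langle ij\rangle^4$ and the two-scalar vertex has numerator $-\langle jx\rangle^2\langle jy\rangle^2$. Both have the Parke–Taylor denominator. The gluon propagator is $-1/s_X$, because reversing a momentum at fixed angle spinor reverses both polarizations in (2.2).

Consider a diagram for $A_{\rm YM}(Pxy)$. By R-symmetry, the path from $x$ to $y$ is a scalar line and all other lines are gluons. At a vertex on this path, let the gluon legs be $X_1,\ldots,X_r$, with union $Y$ and negative leg $J$.

The vertex has degree zero in each scalar spinor, so the $\eta$ prescription may also be used for external scalars. The two scalar spinors are then $\pm t[\eta a]|b\rangle+O(1)$, and they add up to $-|Y\rangle_\eta$. The vertex is

$$
-\frac{t\,[\eta a]}{\langle bY\rangle_\eta}\;\frac{\langle Jb\rangle^4}{\langle bX_1\rangle\langle X_1X_2\rangle\cdots\langle X_rb\rangle}+O(1).\tag{C.1}
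$$

Scalar propagators are $O(1/t)$, and the rest of the diagram is independent of $t$. Every diagram is therefore $O(t)$.

By (4.4), the coefficients of $t$ add up to $W_P$, which does not depend on $\eta$. In these coefficients let $\eta\to a$. There are three cases.

- **Several vertices on the scalar line.** Each $Y$ is a proper subset, so $\langle bY\rangle_\eta\to p_Y\neq0$. The factors $[\eta a]$ make the diagram vanish.
- **One vertex, with $r=1$.** Momentum conservation makes the first factor of (C.1) equal to $t/\langle ba\rangle$. The second is $-\langle X_1b\rangle^2$, which tends to zero by (2.4).
- **One vertex, with $r\geq2$.** The first factor is again $t/\langle ba\rangle$. The second tends to the root vertex of (6.2).

For generic kinematics, all other denominators stay nonzero in the limit. Summing the surviving diagrams over all orderings $P$ gives (6.2).
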